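\documentclass[reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the sharp threshold for jigsaw percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cooley, Kapetanopoulos and Makai proved that jigsaw percolation on two independent binomial random graphs has a sharp threshold when the product of the edge probabilities is $\frac{1}{4n\ln n}$. Their argument rests on a delicate enumeration of percolating configurations. We give a short proof of the full theorem which needs no such enumeration. Instead we compare the expected numbers of large clusters in random graphs of different orders, and use the fact that a graph cannot contain more disjoint clusters than it has vertices.
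\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and history}

Jigsaw percolation takes place on a vertex set carrying a red graph and a blue graph. Every vertex begins as a cluster of its own, and clusters merge when edges of both colours run between them. The process \emph{percolates} if a single cluster remains at the end. Brummitt, Chatterjee, Dey and Sivakoff~\cite{BCDS} proposed it as a model of collaboration, in which red edges record who knows whom and blue edges record whose ideas fit together. They, and later Gravner and Sivakoff~\cite{GS}, studied a random red graph together with a deterministic blue one.

Here both graphs are random. Let $G(n,p_1,p_2)$ consist of independent binomial random graphs $G_1=G(n,p_1)$ (red) and $G_2=G(n,p_2)$ (blue) on $[n]=\{1,\dots,n\}$. An event holds \emph{with high probability} (\emph{whp}) if its probability tends to $1$ as $n\to\infty$. Bollob\'as, Riordan, Slivken and Smith~\cite{BRSS} showed that, when both graphs are safely connected, the threshold for $p_1p_2$ has order $1/(n\ln n)$; see also Slivken~\cite{Slivken}. Analogues for hypergraphs and for more colours appear in~\cite{BCKK} and~\cite{CG}.

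\subsection{Main theorem}

The constant was determined by Cooley, Kapetanopoulos and Makai. Our purpose is to give a simpler proof of their result.

\begin{thm}[Cooley, Kapetanopoulos, Makai~\cite{CKM}]\label{thm:main}
Fix $\eps>0$.
\begin{enumerate}
\item\label{main:sub} If $p_1p_2\le\frac{1-\eps}{4n\ln n}$, then whp $G(n,p_1,p_2)$ does not percolate.
\item\label{main:super} If $p_1p_2\ge\frac{1+\eps}{4n\ln n}$ and $p_1,p_2\ge\frac{\ln n}{n}$, then
\[
\pr[G(n,p_1,p_2)\text{ percolates}\mid G_1\text{ and }G_2\text{ are connected}]\to1.
\]
\end{enumerate}
\end{thm}

The proof of~\eqref{main:sub} in~\cite{CKM}, the only earlier one that we know, bounds the number of percolating pairs of spanning trees with the correct exponential growth rate. It does so by rearranging the merges into an absorption process and summing over the sizes and arrival times of the absorbed clusters. Enumeration is also the basis of the related lower bounds for contagious sets~\cite{AK} and for $K_4$-percolation~\cite{Kolesnik}. In our proof, the only configurations that are counted have at most six vertices, and we only need to know that there are finitely many of them. Apart from elementary estimates, we use only the Chernoff bound and the threshold for connectedness.

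\subsection{Proof strategy}\label{sec:strategy}

We first describe the subcritical argument informally. Keep $p_1$ and $p_2$ fixed, write $q=p_1p_2$, and let the number of vertices $N$ vary. Consider the expected number of clusters which have just reached size $k$. If $N$ grows by a factor $1+\delta$, the number of possible vertex sets for such a cluster grows by a factor of about $e^{\delta k}$. The probability that a given set assembles itself does not change. The probability that the other vertices leave it undisturbed is multiplied by at least about $e^{-\delta Nqk^2}$. So the logarithm of the expectation increases by at least about
\[
\delta k(1-Nqk),
\]
which equals $\delta/(4Nq)$ for the best choice $k=1/(2Nq)$.

We may keep making this best choice as $N$ grows, because lowering $k$ can only increase the count. Hence, on the way from $n$ to a large constant multiple of $n$, the logarithm increases by nearly
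\[
\int_n^\infty\frac{dN}{4N^2q}=\frac1{4nq}.
\]
The clusters counted are disjoint, so at the end there are still only $O(n)$ of them. The expectation at the start was therefore at most about $ne^{-1/(4nq)}$, which is small below the claimed threshold. To make this rigorous we modify the process so that large clusters cannot disturb the others too much.

This argument is in the spirit of the classical bound on the number of lattice animals, obtained from the fact that cluster probabilities sum to at most one (see Kesten~\cite{Kesten}). The modification resembles the frozen percolation of Aldous~\cite{Aldous}. The bottleneck size $1/(2nq)$ and the importance of the factor $e^{-nqk^2}$ were identified in~\cite{CKM}. What is new here is the repeated comparison, which takes the place of the enumeration.

In the supercritical case we keep the plan of~\cite{BRSS,CKM}: explore from one starting vertex after another until an attempt succeeds, and then sprinkle. We use the exploration of~\cite{CKM}, but analyse it through independent arrival times, a device used for bootstrap percolation by Scalia-Tomba~\cite{ST} and by Janson, {\L}uczak, Turova and Vallier~\cite{JLTV}. This reduces the analysis to two estimates for binomial variables.

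\subsection{The jigsaw process}

A \emph{double graph} $G=(V,E_1,E_2)$ has red edge set $E_1$ and blue edge set $E_2$. Two disjoint vertex sets are \emph{linked} if there is both a red edge and a blue edge between them. The \emph{jigsaw process} is a sequence $\cP_0,\cP_1,\dots$ of partitions of $V$, starting from the partition into singletons. In \emph{round} $t\ge1$ we join two parts of $\cP_{t-1}$ if they are linked, and obtain $\cP_t$ by merging each component of the resulting auxiliary graph. We say that $G$ \emph{percolates} if $\cP_t=\{V\}$ for some $t$. A set $U\subseteq V$ is a \emph{percolating set} if the induced double graph $G[U]$ percolates.

\subsection{Paper overview}

Section~\ref{sec:prel} contains some elementary facts. We prove the two parts of Theorem~\ref{thm:main} in Sections~\ref{sec:sub} and~\ref{sec:super}, which are independent of each other, and close with two remarks in Section~\ref{sec:conc}.

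\section{Preliminaries}\label{sec:prel}

The following properties are standard. The last is an instance of an observation of Aizenman and Lebowitz~\cite{AL}.

\begin{lem}\label{lem:basic}\leavevmode
\begin{enumerate}
\item\label{basic:mono} A percolating set is connected in each colour, and it remains percolating if edges are added.
\item\label{basic:union} The union of two linked percolating sets is a percolating set.
\item\label{basic:AL} A percolating set of size at least $4$ contains a percolating set of size $4$, $5$ or $6$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a partition \emph{stable} if no two of its parts are linked. The process ends in a stable partition, and by induction each $\cP_t$ refines every stable partition. So $G$ percolates if and only if $\{V\}$ is its only stable partition. This gives~\eqref{basic:mono}, since the components of either colour form a stable partition, and adding edges creates no new stable partitions. It also gives~\eqref{basic:union}, since a stable partition of the union can neither split one of the two sets nor separate them.

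For~\eqref{basic:AL}, run the process on the given set, carrying out each round by merging two linked sets at a time. By~\eqref{basic:union}, all the sets which arise are percolating. The first one of size at least $4$ has size at most $3+3$.
\end{proof}

Erd\H{o}s and R\'enyi~\cite{ER} proved that, for fixed $x$, the probability that $G(n,\frac{\ln n+x}{n})$ is connected tends to $\exp(-e^{-x})$ (see also~\cite{JLR}). Thus $G(n,p)$ is whp disconnected if $p\le\frac{\ln n}{2n}$, and is connected with probability at least $1/e-o(1)$ if $p\ge\frac{\ln n}{n}$. We will also use the Chernoff bound $\pr[X\le\EE X/2]\le e^{-\EE X/8}$ for a binomial variable $X$ (see~\cite{JLR}), and the bounds $(m/e)^m\le m!\le e\sqrt m\,(m/e)^m$.

Both parts of Theorem~\ref{thm:main} will be reduced to the case in which, for a constant $c>0$,
\begin{equation}\label{eq:standing}
q:=p_1p_2=\frac{c}{4n\ln n}\qquad\text{and}\qquad p_1\ge p_2\ge\frac{\ln n}{2n}.
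\end{equation}
We assume~\eqref{eq:standing} except when making these reductions, and we always take $n$ to be large. Note that~\eqref{eq:standing} implies $p_1=O((\ln n)^{-2})$.

Two given disjoint sets of sizes $a$ and $b$ are linked with probability $\pi(ab)$, where
\[
\pi(s):=\bigl(1-(1-p_1)^s\bigr)\bigl(1-(1-p_2)^s\bigr)=q\sum_{i,j=1}^{s}(1-p_1)^{i-1}(1-p_2)^{j-1}.
\]
For $i,j\le b$ the summand lies between $1-2bp_1$ and $1$. Hence, for integers $0\le a\le b$,
\begin{equation}\label{eq:pi}
(1-2bp_1)\,q\,(b^2-a^2)\le\pi(b)-\pi(a)\le q\,(b^2-a^2).
\end{equation}

\section{Subcritical case: Proof of Theorem~\ref{thm:main}~(\ref{main:sub})}\label{sec:sub}

\subsection{Outline}

Set
\[
K:=\frac1{2nq}=\frac{2\ln n}{c}\qquad\text{and}\qquad\Gamma_N:=G(N,p_1,p_2).
\]
The parameters $p_1$, $p_2$ and $K$ depend on $n$ but not on $N$. In Section~\ref{sec:capped} we define the modified process and the clusters to be counted. In Section~\ref{sec:compare} we state two lemmas on how the expected count depends on $N$. We prove these in Sections~\ref{sec:pfisolation} and~\ref{sec:pfstep}, and deduce the theorem in Section~\ref{sec:pfsub}.

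\subsection{The capped process}\label{sec:capped}

Call a set \emph{small} if it has fewer than $K$ vertices. A small set has just one \emph{cell}, namely itself. The cells of any other set are its single vertices. The \emph{capped process} is defined like the jigsaw process, except that two parts are joined only if a cell of one is linked to a cell of the other.

Throughout this section, $\cP_t(G)$ denotes the partition after $t$ rounds of the capped process on $G$, and a \emph{cluster} of $G$ is a set which belongs to $\cP_t(G)$ for some $t\ge0$. Any two clusters are nested or disjoint, and each cell of a cluster is itself a small cluster. By Lemma~\ref{lem:basic}\eqref{basic:union}, every cluster is a percolating set.

\begin{definition}
For real $1<k\le K$, a \emph{$k$-nucleus} of $G$ is a cluster which is minimal under inclusion among the clusters of size at least $k$. Its \emph{pieces} are the parts from which it is merged in the round in which it first appears. Let $f(N,k)$ be the expected number of $k$-nuclei of $\Gamma_N$.
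\end{definition}

Distinct $k$-nuclei are disjoint, and if $k'\le k$ then each of them contains a $k'$-nucleus. Therefore
\begin{equation}\label{eq:mono}
f(N,k)\le f(N,k')\le N\qquad\text{for }1<k'\le k\le K.
\end{equation}
The capped process agrees with the jigsaw process up to and including the first round which creates a part of size at least $K$. So if $\Gamma_n$ percolates then it has a $K$-nucleus, and
\begin{equation}\label{eq:markov}
\pr[\Gamma_n\text{ percolates}]\le f(n,K).
\end{equation}

\subsection{Comparing expectations}\label{sec:compare}

Call a double graph $H$ a \emph{$k$-candidate} if its whole vertex set is a $k$-nucleus of $H$. The pieces of this nucleus have size less than $k$, so if $H$ has $w$ vertices then
\begin{equation}\label{eq:Q}
Q(H):=\sum_{\text{pieces }P}|P|^2\le kw.
\end{equation}
The first lemma gives the probability that a candidate is left undisturbed by the rest of the graph.

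\begin{lem}\label{lem:isolation}
Let $C\ge1$ be a constant, let $n\le N\le Cn$ and let $K/C\le k\le K$. Let $H$ be a double graph on a set $W\subseteq[N]$ of size $w$, and put
\[
\rho_N(H):=\pr\bigl[W\text{ is a $k$-nucleus of }\Gamma_N\bigm|\Gamma_N[W]=H\bigr].
\]
If $H$ is not a $k$-candidate then $\rho_N(H)=0$. If it is, then
\[
\rho_N(H)=\exp\bigl(-qQ(H)(N-w)+O(w/\ln n)\bigr),
\]
where the implicit constant depends only on $c$ and $C$.
\end{lem}

The second lemma is the comparison described in Section~\ref{sec:strategy}.

\begin{lem}\label{lem:step}
Fix $0<\delta<1$, and set $N_i:=\lceil(1+\delta)^in\rceil$ and $k_i:=(1+\delta)^{-i}K$. For each fixed $i\ge0$ and all large $n$,
\[
f(N_i,k_i)\le e^{-\delta(1-\delta)k_i/2}\,f(N_{i+1},k_i).
\]
\end{lem}

\subsection{Proof of Lemma~\ref{lem:isolation}}\label{sec:pfisolation}

Condition on $\Gamma_N[W]=H$, and let $F$ be the double graph induced on $[N]\setminus W$. Run the capped processes on $H$ and on $F$ separately. Say that they \emph{collide at time $s$} if a cell of a part of $\cP_s(H)$ is linked in $\Gamma_N$ to a cell of a part of $\cP_s(F)$.

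Whether two parts are joined depends only on those parts and the edges between them. So, by induction, $\cP_s(\Gamma_N)=\cP_s(H)\cup\cP_s(F)$ provided there is no collision before time $s$. At all times after the first collision, some part of the process on $\Gamma_N$ meets both $W$ and its complement. Hence $W$ is a $k$-nucleus of $\Gamma_N$ if and only if $H$ is a $k$-candidate and there is no collision before time $t$, where $t$ is the round in which $W$ is formed in $H$. This proves the first assertion.

Now let $H$ be a $k$-candidate and write $Q=Q(H)$. By~\eqref{eq:Q},
\begin{equation}\label{eq:qQ}
qQ\le qKw=\frac{w}{2n}.
\end{equation}

\medskip\noindent\emph{Upper bound.}
The pieces are the parts of $\cP_{t-1}(H)$, and they are small. If a piece is linked to a vertex of $F$, then it is linked to the cell containing that vertex at time $t-1$, which is a collision. The events that a given piece is linked to a given vertex of $F$ are independent, so~\eqref{eq:pi} gives
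\[
\rho_N(H)\le\prod_P\bigl(1-\pi(|P|)\bigr)^{N-w}\le\exp\bigl(-(1-2Kp_1)\,qQ(N-w)\bigr).
\]
This is the required bound, by~\eqref{eq:qQ} and because $Kp_1=O(1/\ln n)$.

\medskip\noindent\emph{Lower bound.}
Let $\cD$ be the family of maximal small clusters of $F$. It is a partition of $[N]\setminus W$ which depends only on $F$. Every cell in the process on $F$ lies in a member of $\cD$, and before time $t$ every cell in the process on $H$ lies in a piece. Thus there is no collision before time $t$ if no piece is linked to a member of $\cD$. Given $F$, the latter event has probability
\begin{equation}\label{eq:lower}
\prod_P\prod_{D\in\cD}\bigl(1-\pi(|P||D|)\bigr)\ge\exp\Bigl(-(1+qK^4)\,qQ\sum_{D\in\cD}|D|^2\Bigr).
\end{equation}
Here we used $\pi(|P||D|)\le q|P|^2|D|^2\le qK^4=O((\ln n)^3/n)$, and $1-x\ge e^{-x-x^2}$ for $0\le x\le1/2$.

It remains to show that the sum over $\cD$ is not much more than $N-w$. Let $Z_j$ be the number of percolating sets of size $j$ in $F$. The members of $\cD$ are disjoint small percolating sets, so Lemma~\ref{lem:basic}\eqref{basic:AL} gives
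\[
\sum_{D\in\cD}|D|^2\le N-w+4Z_2+9Z_3+K^2(Z_4+Z_5+Z_6).
\]
A percolating set has a spanning tree in each colour, so $\EE Z_j=O(N^jq^{j-1})=O(n/(\ln n)^{j-1})$ for $2\le j\le6$. By Markov's inequality, with probability at least $1/2$ we therefore have
\[
\sum_{D\in\cD}|D|^2\le N-w+O(n/\ln n).
\]
Together with~\eqref{eq:qQ} and~\eqref{eq:lower}, this yields $\rho_N(H)\ge\frac12\exp(-qQ(N-w)-O(w/\ln n))$. The factor $\frac12$ can be absorbed into the error term because $w\ge K/C$.\qed

\subsection{Proof of Lemma~\ref{lem:step}}\label{sec:pfstep}

Write $k=k_i$. By symmetry,
\[
f(N,k)=\sum_{k\le w\le N}\ \sum_H\binom Nw\,\pr[\Gamma_w=H]\,\rho_N(H),
\]
where $H$ runs over the $k$-candidates on $[w]$. Neither this family nor $\pr[\Gamma_w=H]$ depends on $N$, so every term of the sum for $N=N_i$ has a counterpart in the sum for $N=N_{i+1}$. By Lemma~\ref{lem:isolation} and~\eqref{eq:Q}, the ratio of the term to its counterpart is
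\begin{align*}
\frac{\binom{N_i}{w}\rho_{N_i}(H)}{\binom{N_{i+1}}{w}\rho_{N_{i+1}}(H)}
&\le\Bigl(\frac{N_i}{N_{i+1}}\Bigr)^w\exp\bigl(qkw(N_{i+1}-N_i)+O(w/\ln n)\bigr)\\
&=\exp\Bigl(-w\Bigl(\ln(1+\delta)-\frac\delta2+o(1)\Bigr)\Bigr),
\end{align*}
uniformly in $w$ and $H$. Since $\ln(1+\delta)>\delta-\delta^2/2$ and $w\ge k$, for large $n$ the ratio is at most $e^{-\delta(1-\delta)k/2}$. Summing over $w$ and $H$ proves the lemma.\qed

\subsection{Proof of Theorem~\ref{thm:main}~(\ref{main:sub})}\label{sec:pfsub}

We may assume that $\eps<1$. By Lemma~\ref{lem:basic}\eqref{basic:mono} and symmetry, we may also assume that $p_1p_2=\frac{1-\eps}{4n\ln n}$ and $p_1\ge p_2$. If $p_2<\frac{\ln n}{2n}$, then whp $G_2$ is disconnected and there is no percolation. So we may assume~\eqref{eq:standing} with $c=1-\eps$.

Take $\delta=\eps/2$ in Lemma~\ref{lem:step}. Since $\sum_{i\ge0}(1+\delta)^{-i}=1+1/\delta$, there is a constant $r$ such that $k_0+\dots+k_{r-1}\ge K/\delta$. Lemma~\ref{lem:step} and~\eqref{eq:mono} give
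\[
f(N_i,k_i)\le e^{-\delta(1-\delta)k_i/2}f(N_{i+1},k_{i+1})\qquad\text{for }0\le i<r.
\]
Combining these $r$ inequalities with $f(N_r,k_r)\le N_r=O(n)$, we obtain
\[
f(n,K)\le e^{-(1-\delta)K/2}N_r=O\Bigl(n^{1-\frac{1-\eps/2}{1-\eps}}\Bigr)=o(1).
\]
By~\eqref{eq:markov}, this completes the proof.\qed

\section{Supercritical case: Proof of Theorem~\ref{thm:main}~(\ref{main:super})}\label{sec:super}

In Section~\ref{sec:bottleneck} we prove the following proposition. In Section~\ref{sec:final} we extend the set which it provides to the whole vertex set.

\begin{prop}\label{prop:large}
If~\eqref{eq:standing} holds with $c>1$, then whp $G(n,p_1,p_2)$ has a percolating set of size at least $n/\ln n$.
\end{prop}

\subsection{Getting past the bottleneck}\label{sec:bottleneck}

Fix $\gamma$ with $1/c<\gamma<1$, and set
\[
m:=\lceil(\ln n)^{1/2}\rceil,\qquad J:=\lceil(\ln n)^{3/4}\rceil,\qquad L:=Jm,\qquad R:=\lfloor n/(\ln n)^2\rfloor,\qquad N:=n-RL-1.
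\]
Then $N=(1-o(1))n$, $Lp_1=o(1)$ and $L/\ln n\to\infty$.

An \emph{exploration} of a set $A$ of $N+1$ vertices builds a list $x_1,x_2,\dots$, starting from one vertex $x_1\in A$. In step $t\ge1$ we reveal the red and blue edges between $x_t$ and the unlisted vertices of $A$. We then append to the list all unlisted vertices of $A$ which are linked to $\{x_1,\dots,x_t\}$. If the list now has only $t$ entries, we stop and set $T:=t$. By Lemma~\ref{lem:basic}\eqref{basic:union}, the final list is a percolating set of size $T$. No pair is examined twice, and every examined pair meets the final list.

We can generate the exploration as follows. Give each $v\in A\setminus\{x_1\}$ two infinite sequences of independent coin tosses, with success probabilities $p_1$ and $p_2$. If the pair $x_tv$ is examined in step $t$, use the $t$-th tosses of $v$ to decide its red and blue edges. Let $Y_v$ be the first time by which both sequences of $v$ have had a success. The $Y_v$ are independent with $\pr[Y_v\le t]=\pi(t)$, and $v$ is listed in step $Y_v$ if the exploration lasts that long. Thus, defining
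\[
S_t:=|\{v:Y_v\le t\}|\sim\Bi(N,\pi(t))\qquad\text{for all }t\ge1,
\]
we have $T=\min\{t\ge1:S_t<t\}$.

The next two lemmas show that an exploration survives for $L$ steps with probability much larger than $1/n$, and that it is then very unlikely to stop before step $n/\ln n$. Survival estimates like the first appear in~\cite{CKM} and, for a branching process, in~\cite{AK}. We prove it by asking for $m$ new vertices in every $m$ steps.

\begin{lem}\label{lem:early}
We have $\pr[T>L]\ge n^{-\gamma-o(1)}$.
\end{lem}

\begin{proof}
Let $\cA_1$ be the event that $S_1\ge2m$, and for $2\le j\le J$ let $\cA_j$ be the event that $S_{jm}\ge(j+1)m$. Since $S_t$ is non-decreasing, these events together imply $T>L$. As $\pi(1)=q$,
\[
\pr[\cA_1]\ge\binom N{2m}q^{2m}(1-q)^N\ge\Bigl(\frac{Nq}{2m}\Bigr)^{2m}(1-Nq)=n^{-o(1)}.
\]

Put $h:=\lceil2\gamma(\ln n)/m\rceil$ and $y_j:=\min\{1,j/h\}$. We claim that, for $1\le j<J$,
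\begin{equation}\label{eq:block}
\pr[\cA_{j+1}\mid\cA_1,\dots,\cA_j]\ge\frac1m\bigl(y_je^{1-y_j}\bigr)^m.
\end{equation}
Condition on values of $S_1,\dots,S_{jm}$ for which $\cA_1,\dots,\cA_j$ hold, and write $s=S_{jm}\ge(j+1)m$. If $s\ge(j+2)m$, then $\cA_{j+1}$ is certain. Otherwise $N-s=(1-o(1))n$, and $\cA_{j+1}$ holds whenever $X:=S_{(j+1)m}-S_{jm}$ is at least $m$. The variable $X$ is binomial with $N-s$ trials and success probability at least $\pi((j+1)m)-\pi(jm)$. By~\eqref{eq:pi} and since $c>1/\gamma$, its mean is at least
\[
(1-o(1))\,2jm^2nq=(1-o(1))\frac{cjm^2}{2\ln n}\ge\frac{jm}{h}\ge y_jm.
\]
Lower the success probability until the mean is $y_jm$, and consider the probability of exactly $m$ successes. As $m^2=o(n)$, we get, uniformly in $j$,
\[
\pr[X\ge m]\ge(1-o(1))\frac{(y_jm)^me^{-y_jm}}{m!}\ge\frac1m\bigl(y_je^{1-y_j}\bigr)^m,
\]
which proves~\eqref{eq:block}.

Finally, $h<J$ and $y_j=1$ for $j\ge h$, so
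\[
\prod_{j=1}^{J-1}y_je^{1-y_j}=\frac{h!}{h^h}\,e^{h-(h+1)/2}\ge e^{-(h+1)/2}.
\]
Therefore $\pr[T>L]\ge n^{-o(1)}\,m^{-J}e^{-m(h+1)/2}=n^{-\gamma-o(1)}$.
\end{proof}

\begin{lem}\label{lem:late}
We have $\pr[L<T<n/\ln n]=o(1/n)$.
\end{lem}

\begin{proof}
Since $1-(1-p)^t\ge\frac12\min\{1,pt\}$ and $p_1\ge p_2$, we have $\pi(t)\ge\frac14\min\{1,p_2t,qt^2\}$. So for $L<t<n/\ln n$,
\[
\frac{\EE S_t}{t}\ge\frac N4\min\Bigl\{\frac{\ln n}{n},\,p_2,\,qL\Bigr\}\to\infty.
\]
In particular $\EE S_t\ge8t$, and the Chernoff bound gives $\pr[T=t]\le\pr[S_t<t]\le e^{-t}$. The sum of these bounds over $t>L$ is at most $e^{-L}=o(1/n)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
Run explorations one after another, each on a set of $N+1$ vertices which appear in no earlier list. Stop as soon as one has $T>L$, or when $R$ of them have been run. Each unsuccessful exploration lists at most $L$ vertices, so a suitable set is always available. No pair inside it has been examined, so Lemmas~\ref{lem:early} and~\ref{lem:late} apply to each exploration conditionally on the earlier ones.

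The probability that all $R$ explorations have $T\le L$ is at most $\exp(-Rn^{-\gamma-o(1)})=o(1)$. The probability that some exploration has $L<T<n/\ln n$ is $o(R/n)=o(1)$. Hence whp the last exploration has $T\ge n/\ln n$.
\end{proof}

\subsection{Final stages}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(\ref{main:super})]
Let $p_1,p_2$ be as in the theorem, with $p_1\ge p_2$, so that $p_1\ge(4n\ln n)^{-1/2}$. Fix $0<\eta<1/2$ such that $c:=(1-\eta)(1+\eps)>1$. We may assume that $G_1\supseteq G_1'\cup G_1''$, where $G_1'=G(n,(1-\eta)p_1)$, $G_1''=G(n,\eta p_1)$ and $G_2$ are independent.

The probabilities $(1-\eta)p_1$ and $p_2$ are both at least $\frac{\ln n}{2n}$, and their product is at least $\frac{c}{4n\ln n}$. They can therefore be lowered to a pair which satisfies~\eqref{eq:standing}, after exchanging the colours if necessary. By Proposition~\ref{prop:large} and Lemma~\ref{lem:basic}\eqref{basic:mono}, whp the double graph formed by $G_1'$ and $G_2$ has a percolating set $U$ of size at least $n/\ln n$. Choose such a set and then reveal $G_1''$. The probability that some vertex outside $U$ has no red neighbour in $U$ is at most $n\exp(-\eta p_1n/\ln n)=o(1)$.

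Suppose that every vertex outside $U$ has such a neighbour and that $G_2$ is connected. Let $U^*$ be a maximal percolating set of $G(n,p_1,p_2)$ containing $U$. If $U^*\ne[n]$, then some vertex outside $U^*$ has a blue neighbour in $U^*$. That vertex is linked to $U^*$, which contradicts maximality by Lemma~\ref{lem:basic}\eqref{basic:union}. We have shown that
\[
\pr[G_2\text{ is connected and }G(n,p_1,p_2)\text{ does not percolate}]=o(1).
\]
Since $G_1$ and $G_2$ are both connected with probability at least $e^{-2}-o(1)$, the result follows.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

\subsection{The critical window}

We have kept $\eps$ constant, as in Theorem~\ref{thm:main}, so that a bounded number of comparisons suffices. We have not addressed the question, raised in~\cite{CKM}, of how quickly $\eps$ may tend to zero. It is suggested there that the answer depends on finer estimates for the number of percolating configurations. Letting $\delta$ tend to zero in Lemma~\ref{lem:step} may offer another approach.

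\subsection{Generalisations}

Section~\ref{sec:sub} uses few features of the merging rule. The main ones are that clusters are nested or disjoint, that a merge depends only on the parts involved, and that small sets of sizes $a$ and $b$ are linked with probability about $qa^2b^2$. The process with $d$ colours studied in~\cite{CG} has the same features when all edge probabilities are $o(1/\ln n)$, with $q(ab)^d$ as an upper bound for the linking probability that is asymptotically exact for $b=1$ and $a=O(\ln n)$. Here $q$ is the product of the $d$ edge probabilities. It would be natural to try the same comparison there, but we have not carried this out.

\end{document}
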